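\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\title{Maximal variation of linear slices of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $k$-plane sections of an arbitrary smooth complex hypersurface of degree $d\geq 3$ in $\PP^n$. We prove that they vary maximally in moduli for every $k$ when $d\geq n+1$, and for every $d$ when $k=1$ or $k=n-1$. For hyperplanes, this settles the remaining case of cubics. In all degrees, we determine up to an absolute constant factor the least $k$ for which the map to moduli is generically finite. The proofs bound the dimension of families of linear spaces on the smooth hypersurface $F(x)=F(y)$.
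\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a smooth complex hypersurface of degree $d\geq3$, and let $1\leq k\leq n-1$. A general $k$-plane meets $X$ in a smooth hypersurface of the same degree. Recording its projective equivalence class defines a rational map
\[
\phi_k:\mathbb{G}(k,n)\dashrightarrow \PP H^0(\OO_{\PP^k}(d))/\!\!/SL_{k+1}.
\]
We say that $\phi_k$ has \emph{maximal rank} if it is dominant or generically finite onto its image. The problem is to decide when this holds for \emph{every} smooth $X$.

Harris, Mazur and Pandharipande \cite{HMP} proved dominance for very large $n$, and Starr \cite{St} did so for $n\geq\binom{d+k-1}{k}+k-1$. At the other end, Patel, Riedl and Tseng \cite[Theorems 1.3 and 1.4]{PRT} proved maximal rank when $d\geq n+3$ and $k\geq\frac23n$. For small $k$ they need a much larger degree; for lines their hypothesis is $d>\binom n2+n+1$.

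Later work has concentrated on hyperplanes, where Beauville \cite{Be25} identified the problem with an instance of the weak Lefschetz property. For $k=n-1$, the bound was lowered to $d\geq n+2$ by Beorchia and Mir\'o-Roig \cite{BM}, to $d\geq n+1$ by Bricalli and Pirola \cite{BP}, and to $d\geq4$ by Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}. Cubics were known for $n\leq4$ \cite{AR,Be90,Be25}.

For intermediate $k$ there are exceptions. The slices of the Fermat hypersurface are the sums of $n+1$ powers of general linear forms. By the Alexander--Hirschowitz theorem \cite{AH}, its map $\phi_k$ fails to have maximal rank exactly when
\begin{equation}\label{eq:AH}
(n,k,d)\in\{(4,2,4),\ (6,4,3),\ (8,3,4),\ (13,4,4)\}.
\end{equation}

\begin{question}\label{q:main}
Outside the list \eqref{eq:AH}, does $\phi_k$ have maximal rank for every smooth $X$?
\end{question}

We first answer this question for all hypersurfaces that are not Fano. In particular, the restriction on $k$ in the theorem of Patel, Riedl and Tseng can be dropped.

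\begin{theorem}\label{thm:allk}
If $X\subset\PP^n$ is a smooth hypersurface of degree $d\geq n+1$, then $\phi_k$ has maximal rank for every $k$. It is generically finite for every $k\geq2$.
\end{theorem}

The Fermat quartic threefold shows that $n+1$ cannot be replaced by $n$. For the two extreme values of $k$, however, the degree plays no role.

\begin{theorem}\label{thm:alld}
If $X\subset\PP^n$ is a smooth hypersurface of degree $d\geq3$, then $\phi_1$ and $\phi_{n-1}$ have maximal rank.
\end{theorem}

Thus $\phi_1$ is dominant for $d\leq2n+1$ and generically finite for $d\geq2n+1$. For $\phi_{n-1}$ the new case is $d=3$, $n\geq5$. We also give a short new proof for $d\geq4$.

In the rest of the Fano range, we answer Question~\ref{q:main} for all $k$ outside an explicit interval.

\begin{theorem}\label{thm:window}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\geq3$, and let $j$ be the least integer with $\binom{d-1+j}{j}\geq n+1$.
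\begin{enumerate}
\item If $k<j$, then $\phi_k$ is dominant and has positive-dimensional general fiber.
\item If $k>12j$, then $\phi_k$ is generically finite.
\item If $d$ is sufficiently large in terms of $j$, then $\phi_k$ is generically finite for $k>2j$.
\end{enumerate}
\end{theorem}

By (1), the bound in (2) is optimal up to the constant. One always has $j\leq\sqrt{2n}$, and for fixed $d$ the integer $j$ grows like $n^{1/(d-1)}$. We do not answer Question~\ref{q:main} in full. The cases left open all satisfy $d\leq n$ and $j\leq k\leq\min(12j,n-2)$.

\subsection{Methods}
Write $X=V(F)$. Two parametrized $k$-planes on which $F$ has the same restriction form a single $k$-plane on the smooth hypersurface $V(F(x)-F(y))\subset\PP^{2n+1}$. If $\phi_k$ has positive-dimensional fibers, this hypersurface therefore carries a large family of $k$-planes. We bound such families.

For lines, the required bound is the de Jong--Debarre conjecture together with its analogue in high degree. These were recently proved by Yu \cite{Yu}, after earlier work including \cite{BR}. The statement about $\phi_1$ follows from Yu's theorem and Lemma~\ref{lem:double}. Corollary~\ref{cor:lines} below also gives that theorem, and we claim no novelty for it. For planes we need a version for singular complete intersections, which we apply to the variety of lines through a point. It rests on Kawamata--Viehweg vanishing.

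For larger $k$ we freeze the coefficients of a linear relation among gradients, in the spirit of Birch's estimates for singular loci \cite{Bi}, and then apply B\'ezout's theorem. For hyperplane sections of cubics we also use a theorem of G\"unt\"urk\"un and Hochster \cite{GH}. As in \cite{BMMN}, a failure of maximal rank there produces a socle element of low degree.

\section{Preliminaries}

This section translates the problem into one about linear spaces on a hypersurface.

\subsection{Notation and conventions}
The ground field is $\CC$. We put $N=n+1$, $V=\CC^N$ and $e=d-1$. A form $P$ of degree $d$ on a vector space $E$ is \emph{nonsingular} if its gradient $f=dP:E\to E^*$ vanishes only at the origin.

We identify $\iota=(v_0,\dots,v_k)\in E^{k+1}$ with the linear map $w\mapsto\sum w_lv_l$, and put
\[
U_P(\iota)=\{(\partial_yP)\circ\iota : y\in E\}\subset\CC[w_0,\dots,w_k]_e.
\]
If $P$ is nonsingular and $\iota$ is injective, this linear system has no base points on $\PP^k$.

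Every component of a general fiber of a dominant morphism of varieties meets any dense open subset of the source fixed in advance. We may therefore treat a general point of such a component as a general point of the source. The empty set has dimension $-1$.

\subsection{The map $\Phi_k$}
Define $\Phi_k:V^{k+1}\to\CC[w_0,\dots,w_k]_d$ by $\Phi_k(\iota)=F\circ\iota$. Smooth hypersurfaces of degree at least $3$ are stable. Hence $\Phi_k$ is dominant if and only if $\phi_k$ is, and their general fibers have the same dimension. We denote this dimension by $\delta_k=\delta_k(F)$. The differential of $\Phi_k$ at $\iota$ is
\begin{equation}\label{eq:diff}
(\xi_0,\dots,\xi_k)\longmapsto\sum_l w_l\,(\partial_{\xi_l}F)\circ\iota .
\end{equation}

\begin{lemma}\label{lem:mono}
If $\delta_k=0$, then $\delta_{k'}=0$ for all $k'>k$. If $x$ is a new variable, then $\delta_k(F)\leq\delta_k(F+x^d)$.
\end{lemma}

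\begin{proof}
Take a vector in the kernel of $d\Phi_{k'}$ at a general point. Setting variables equal to zero in \eqref{eq:diff} shows that any $k+1$ of its entries form a vector in the kernel of $d\Phi_k$ at a general point. This proves the first claim. For the second, the map \eqref{eq:diff} for $F$ is the restriction to $V^{k+1}$ of the same map for $F+x^d$.
\end{proof}

\subsection{Families of linear spaces}
A \emph{family of $k$-planes} in $E$ is an irreducible closed subvariety $\cF\subset E^{k+1}$ stable under $GL_{k+1}$. Being closed, it is stable under all endomorphisms of $\CC^{k+1}$. Its projections to any $i+1$ of the factors are therefore one and the same family of $i$-planes $\cF_i$. Put
\[
z_0=\dim\cF_0,\qquad z_i=\dim\cF_i-\dim\cF_{i-1}\quad(1\leq i\leq k).
\]
For $\iota=(v_0,\dots,v_i)\in\cF_i$, let
\[
L(\iota)=\{y\in E:(0,\dots,0,y)\in T_\iota\cF_i\}.
\]
By generic smoothness, $\dim L(\iota)=z_i$ for general $\iota$. Likewise, for general $\iota\in\cF$ and general $w$,
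\begin{equation}\label{eq:tangent}
T_{\iota(w)}\cF_0=\{\xi(w):\xi\in T_\iota\cF\}.
\end{equation}
If $(\iota,v)\in\cF_{i+1}$, then $(v_0,\dots,v_i+tv)\in\cF_i$ for all $t$. Hence
\begin{equation}\label{eq:inL}
(\iota,v)\in\cF_{i+1}\ \Longrightarrow\ v\in L(\iota),
\end{equation}
and so $z_0\geq z_1\geq\dots\geq z_k$.

Given a nonsingular form $P$ on $E$, let $u_i=\dim U_P(\iota)$ for general $\iota\in\cF_i$. We say that $\cF$ \emph{lies on $P$} if $P\circ\iota=0$ for all $\iota\in\cF$. In that case $(\partial_yP)\circ\iota=0$ for $y\in L(\iota)$, so
\begin{equation}\label{eq:uz}
u_i\leq\dim E-z_i.
\end{equation}
When $\dim E=2N$ we write $\alpha_i=z_i-N$. For a family on $P$ we then have $N-1\geq\alpha_0\geq\dots\geq\alpha_k$.

\begin{lemma}\label{lem:double}
Let $E=V\oplus V$, and let $P$ be the nonsingular form $F(x)-F(y)$. There is a family of $k$-planes $\cF$ on $P$, dominating both copies of $V^{k+1}$, such that
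\[
\alpha_0+\dots+\alpha_k=\delta_k\qquad\text{and}\qquad z_k=2N-u_k.
\]
For general $(\iota_1,\iota_2)\in\cF$, the differentials of $\Phi_k$ at $\iota_1$ and $\iota_2$ have the same image.
\end{lemma}

\begin{proof}
Let $Y$ be the smooth locus of the closure of the image of $\Phi_k$. Let $M\subset\Phi_k^{-1}(Y)$ be the dense open set on which the map to $Y$ is smooth. Then $M\times_YM$ is smooth over each factor, of relative dimension $\delta_k$. Let $\cF$ be the closure of one of its components. It is stable under the connected group $GL_{k+1}$ and has dimension $(k+1)N+\delta_k$.

At a general point $\iota=(\iota_1,\iota_2)$, both differentials have image the tangent space of $Y$, and $T_\iota\cF$ is the kernel of their difference. So $L(\iota)$ is the whole kernel of $E\to U_P(\iota)$.
\end{proof}

Note that $U_P(\iota_1,\iota_2)=U_F(\iota_1)+U_F(\iota_2)$. Note also that $\delta_k>0$ forces $\alpha_0+\alpha_1>0$, because the $\alpha_i$ are nonincreasing.

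\begin{lemma}\label{lem:freeze}
Let $P$ be nonsingular, and let $\cF$ be a family, not necessarily lying on $P$. If $u_i<\binom{e+i}{i}$, then $z_i\leq u_i$.
\end{lemma}

\begin{proof}
The $e$-th powers of general linear forms span all forms of degree $e$. Since $\cF_i$ is stable under $GL_{i+1}$, it follows that $w_i^e\notin U_P(\iota)$ for general $\iota\in\cF_i$. Expand
\begin{equation}\label{eq:fm}
f(w_0v_0+\dots+w_iv_i)=\sum_m f_m(v_0,\dots,v_i)\,m
\end{equation}
over the monomials $m$ of degree $e$. The covectors $f_m$ span a space of dimension $u_i$. The coefficient of $w_i^e$ is $f(v_i)$, and the other coefficients have degree less than $e$ in $v_i$. Since $w_i^e\notin U_P(\iota)$, the covector $f(v_i)$ lies in the span of the others.

Fix a general point of $\cF_{i-1}$, and let $C\subset E$ be a component of the fiber of $\cF_i$ over it. On $C$ we can write $f(v)=\sum\lambda_m(v)f_m$, with $u_i$ monomials $m\neq w_i^e$ and rational functions $\lambda_m$. A general fiber of $(\lambda_m):C\dashrightarrow\CC^{u_i}$ has dimension at least $z_i-u_i$. It lies in the zero set of a polynomial map $E\to E^*$ with leading part $f$. This zero set has no points at infinity, so it is finite.
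\end{proof}

\begin{corollary}\label{cor:freeze}
\leavevmode
\begin{enumerate}
\item For general $\iota\in V^{k+1}$, we have $\dim U_F(\iota)=\min\{N,\binom{e+k}{k}\}$.
\item Let $\cF$ lie on a nonsingular form in $2N$ variables. If $N\leq\binom{e+i}{i}$, then $|u_i-N|\leq-\alpha_i$. In particular, $\alpha_i\leq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{lem:freeze} to the family $V^{k+1}$, which has $z_k=N$. For (2), by \eqref{eq:uz} it suffices to show that $z_i\leq u_i$. This is Lemma~\ref{lem:freeze} unless $u_i=\binom{e+i}{i}\geq N$, and in that case it follows from \eqref{eq:uz}.
\end{proof}

\section{Cones of lines}\label{sec:cones}

In this section $\cF\subset E^2$ is a family of lines with $z_1\geq2$, and $Z=\cF_0$. We fix a general point $p\in Z$ and a component $C$ of the fiber $\{v:(p,v)\in\cF\}$. It is stable under scaling and under translation by multiples of $p$. So it defines a variety $\overline C\subset\PP(E/\CC p)$ of dimension $z_1-2$, which parametrizes lines in $\PP Z$ through $[p]$. We prove two statements about this situation.

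\begin{proposition}\label{prop:ci}
Let $P_1,\dots,P_r$ be forms of degrees $e_l+1\geq2$ vanishing on $Z$, and assume $c=\codim_EZ-r\geq0$. Suppose that the locus in $\PP Z$ where $dP_1,\dots,dP_r$ are dependent has dimension less than $\nu$, where $\nu\geq0$. If $z_1>c+\nu+1$, then
\[
z_0-z_1\geq e_1+\dots+e_r.
\]
\end{proposition}

The case $r=1$, $\nu=0$ reads as follows.

\begin{corollary}\label{cor:lines}
If a family of lines lies on a nonsingular form of degree $e+1$ and $z_0+z_1>\dim E$, then $z_0-z_1\geq e$.
\end{corollary}

The second statement will supply the value of $\nu$ when we treat planes. If $\cF$ lies on $P$, call a line $\ell\in\overline C$ \emph{regular} if $y\mapsto\partial_yP|_\ell$ maps $T_pZ$ onto the space of forms of degree $e$ on $\ell$ that vanish at $p$. This is an open condition.

\begin{proposition}\label{prop:regular}
Let $\dim E=2e+2$, and let $\cF$ lie on a nonsingular form $P$ of degree $e+1$. Suppose that $z_0+z_1>\dim E$, that $u_1=e+1$, and that $c=\codim_EZ-1\geq1$. Then the lines of $\overline C$ that are not regular form a set of dimension less than $c$.
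\end{proposition}

Both proofs use the following construction. Let $B$ be a smooth projective variety with a morphism to $\overline C$ that is generically finite onto its image. Let $S_B\to B$ be the $\PP^1$-bundle of the corresponding lines. The map $S_B\to\PP Z$ is generically finite onto its image, so the pullback $H$ of $\OO(1)$ is big and nef. The map contracts a section $\sigma$ to $[p]$. Since $\operatorname{Pic}S_B=\mathbb ZH\oplus\operatorname{Pic}B$, every line bundle on $S_B$ that is trivial on $\sigma$ is a power of $H$.

\begin{lemma}\label{lem:gauss}
\leavevmode
\begin{enumerate}
\item For every $\ell\in\overline C$ there are sections of $E\otimes\OO_\ell(1)$ whose values span $T_xZ$ at all $x\in\ell$ near $p$.
\item Let $B\to\overline C$ be a resolution. Then the Pl\"ucker coordinates of the conormal spaces $(T_xZ)^\perp$ are given on $S_B$ by a section $\Omega$ of $\bigwedge^{\codim Z}E^*\otimes H^b$ with $b\leq z_0-z_1$. The zero locus of $\Omega$ misses $\sigma$ and has codimension at least $2$.
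\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\widetilde\cF\to\cF$ be a resolution. As $p$ is general, $\widetilde\cF\to Z$ is smooth at all points over $p$. A tangent vector at a point over $(p,v)$ has an image $(\xi,\eta)\in E^2$, and $s\xi+t\eta$ is tangent to $Z$ at $sp+tv$. The vectors $\xi$ that arise fill $T_pZ$.

(2) The Gauss map of $Z$ gives a rational map from $S_B$ to a Grassmannian. Since $Z$ is smooth at $p$, this map is regular near $\sigma$ and constant on $\sigma$. The pullback of the Pl\"ucker bundle, extended across codimension $2$, is therefore some $H^b$.

Here $b$ is the degree of the Gauss map on a general line $\ell=\langle p,v\rangle$ of $\overline C$. The tangent vectors $(0,y)$ show that the fixed $z_1$-dimensional space $L(p,v)$ lies in $T_xZ$ for general $x\in\ell$. By (1), $T_xZ$ is spanned by this space and the values of $z_0-z_1$ linear sections. Hence $b\leq z_0-z_1$.
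\end{proof}

\begin{lemma}\label{lem:KV}
Let $H$ be a big and nef line bundle on a smooth projective variety $S$. Let $\cG=\bigoplus_lH^{-e_l}$, with all $e_l\geq1$, be a subbundle of $E^*\otimes\OO_S$ with quotient $Q$. If $c<\dim S$ and $m<\min_l e_l$, then
\[
\textstyle\bigwedge^cE^*\otimes H^0(S,H^m)\longrightarrow H^0(S,\bigwedge^cQ\otimes H^m)
\]
is bijective. In particular, the target vanishes if $m<0$.
\end{lemma}

\begin{proof}
Twist the exact Koszul complex
\[
\textstyle0\to\Sym^c\cG\to\dots\to\cG\otimes\bigwedge^{c-1}E^*\to\bigwedge^cE^*\otimes\OO_S\to\bigwedge^cQ\to0
\]
by $H^m$. All terms but the last two become sums of negative powers of $H$. By the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{La}, these have no cohomology in degrees less than $\dim S$, hence none in degrees at most $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
Take $B$ and $\Omega$ as in Lemma~\ref{lem:gauss}. Let $S$ be a component of the preimage in $S_B$ of a general linear space of codimension $\nu$. Then $S$ is smooth of dimension $z_1-1-\nu>c$, the bundle $H|_S$ is big and nef, and $\Omega|_S\neq0$. Moreover $S$ avoids the locus where the $dP_l$ are dependent. So they define a subbundle $\cG=\bigoplus H^{-e_l}$ of $E^*\otimes\OO_S$.

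Since $\Omega\wedge dP_l=0$ for all $l$, the section $\Omega$ lies in $\det\cG\otimes\bigwedge^cQ\otimes H^b$. Lemma~\ref{lem:KV} gives $b-\sum e_l\geq0$, and we know that $b\leq z_0-z_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Take $B$ and $\Omega$ as in Lemma~\ref{lem:gauss}. Let $Q$ be the cokernel of $f:H^{-e}\to E^*\otimes\OO$, and put $m=b-e$. We have $z_0=2e+1-c$ and $z_1\geq c+2$. Hence $\dim S_B>c$ and $m\leq e-1-2c$. Since $f\wedge\Omega=0$, we may regard $\Omega$ as a section of $\bigwedge^cQ\otimes H^m$. By Lemma~\ref{lem:KV},
\[
\Omega=f\wedge\omega\qquad\text{for some }\textstyle\omega\in\bigwedge^cE^*\otimes H^0(H^m).
\]

We claim that $\omega$ is decomposable at every point. Let $\ell$ be a general line of $\overline C$. Since $u_1=e+1$, we have $Q|_\ell\cong\OO(1)^e\oplus\OO^{e+1}$. Let $\tau$ be one of the sections in Lemma~\ref{lem:gauss}(1). Contraction with $\tau$ kills both $f$ and $\Omega$, so $f\wedge(\tau\lrcorner\,\omega)=0$. Thus $\tau\lrcorner\,\omega$ is a section of $\bigwedge^{c-2}Q|_\ell\otimes\OO(m+1-e)$, which we read as zero when $c=1$. Every summand of this bundle has degree at most $c-1+m-e<0$. Hence $\tau\lrcorner\,\omega=0$.

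It follows that at a general point $x$, the value of $\omega$ lies in the $c$-th exterior power of the $(c+1)$-dimensional space $(T_xZ)^\perp$. It is therefore decomposable. Decomposability is a closed condition, so the claim holds.

Suppose now that the nonregular lines form a set of dimension at least $c$. Choose a smooth projective $B'$ of dimension $c$ with a map to $B$, such that $B'\to\overline C$ is generically finite onto a set of nonregular lines. The pullback of $\Omega$ to $S_{B'}$ has no zeros on $\sigma$. So we can write it as $\theta\Omega'$, where $\theta$ is a section of a power of $H$ and $\Omega'$ vanishes only in codimension at least $2$. Since $\dim S_{B'}>c$, Lemma~\ref{lem:KV} gives $\Omega'=f\wedge\omega'$. The injectivity in that lemma gives $\omega=\theta\omega'$, so $\omega'$ is decomposable too.

On a general fiber $\ell$ of $S_{B'}$, the section $f\wedge\omega'$ has no zeros. Thus $\omega'$ defines a subbundle $\mathcal N\subset E^*\otimes\OO_\ell$ of rank $c$, and we get an exact sequence
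\[
0\longrightarrow T\longrightarrow E\otimes\OO_\ell\longrightarrow\OO_\ell(e)\oplus\mathcal N^*\longrightarrow0,
\]
where the map to $\OO_\ell(e)$ is $f$ and $T_x=T_xZ$ near $p$. By Lemma~\ref{lem:gauss}(1), $T(1)$ is generically generated by global sections. So $H^1(T)=0$, and the sequence is exact on global sections.

Let $g$ be a form of degree $e$ on $\ell$ vanishing at $p$, and choose $y\in E$ mapping to $(g,0)$. Then $y\in T_pZ$ and $\partial_yP|_\ell=g$. So $\ell$ is regular, which is a contradiction.
\end{proof}

\section{Line and plane sections}

We now prove Theorem~\ref{thm:allk} and the half of Theorem~\ref{thm:alld} that concerns lines. By Lemma~\ref{lem:mono}, they follow from the next two results.

\begin{theorem}\label{thm:lines}
For every $d\geq3$, the map $\Phi_1$ has maximal rank.
\end{theorem}

\begin{theorem}\label{thm:planes}
If $d\geq N$, then $\delta_2=0$.
\end{theorem}

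One case of Theorem~\ref{thm:planes} needs an argument on the plane itself.

\begin{lemma}\label{lem:P2}
Let $U\subset H^0(\OO_{\PP^2}(e))$ be free of base points, and let $K$ be the kernel of $U\otimes\OO\to\OO(e)$. If $K(1)$ is generically generated by global sections, then $\dim U\geq2e+1$.
\end{lemma}

\begin{proof}
Let $b=\dim U-1$, and choose an injection $\OO(-1)^b\to K$. Its determinant $D$ has degree $b-e$ and annihilates its cokernel. Let $A$ be the cokernel of $\OO(-1)^b\to U\otimes\OO$, a sheaf of rank one. Then $D$ annihilates the kernel of the surjection $A\to\OO(e)$. So multiplication by $D$ induces a nonzero map $\OO(e)\to A(b-e)$. The resolution of $A$ shows that $H^0(A(l))=0$ for $l<0$. Hence $b\geq2e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Take the family of Lemma~\ref{lem:double} with $k=1$. If $\delta_1=\alpha_0+\alpha_1$ is positive, Corollary~\ref{cor:lines} gives
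\[
\delta_1\leq2\alpha_0-e\leq2(N-1)-e=2N-(d+1).
\]
So the image of $\Phi_1$ has dimension $d+1$, and $\Phi_1$ is dominant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
By Lemma~\ref{lem:mono} we may add variables and assume $N=d=e+1$. Suppose $\delta_2>0$, and take the family $\cF$ of Lemma~\ref{lem:double} with $k=2$. Then
\[
z_0+z_1+z_2\geq3N+1,\qquad z_0+z_1>2N.
\]
Since $\cF$ dominates $V^3$, a general $\iota\in\cF$ is injective, so $z_2\geq3$. For the same reason, Corollary~\ref{cor:freeze}(1) gives $u_1=e+1$. Corollary~\ref{cor:lines} gives $z_0-z_1\geq e$. Put $Z=\cF_0$ and $c=2N-1-z_0$.

\smallskip
\textbf{Case 1: $c=0$.} Here $Z$ is the whole cone $P=0$. By \eqref{eq:tangent}, for general $\iota\in\cF$ the system $U_P(\iota)$ satisfies the hypothesis of Lemma~\ref{lem:P2}. So $u_2\geq2e+1$. But \eqref{eq:uz} gives $u_2\leq2N-3=2e-1$, a contradiction.

\smallskip
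\textbf{Case 2: $c\geq1$.} Let $p\in Z$ be general, and let $\cF_p$ be a component of $\{(v_1,v_2):(p,v_1,v_2)\in\cF\}$. It is stable under $GL_2$ and under adding multiples of $p$ to $v_1$ and $v_2$. It projects onto a component $C$ of the fiber of $\cF_1$ over $p$, and $C\subset T_pZ$ by \eqref{eq:inL}.

Choose a complement $E'$ of $\CC p$ in $T_pZ$. Then $\cF'=\cF_p\cap(E')^2$ is a family of lines in $E'$, with invariants
\[
z_0'=z_1-1,\qquad z_1'=z_2-1.
\]
It sweeps out $Z'=C\cap E'$, which has codimension $z_0-z_1$ in $E'$, and $\PP Z'\cong\overline C$.

Write $P(p+tv)=\sum_lt^lP_l(v)$. The $e$ forms $P_2,\dots,P_d$ vanish on $Z'$. We have
\[
(\partial_yP)(p+tv)=\sum_{l\geq1}t^{l-1}\partial_yP_l(v),
\]
and for $v\in Z'$ this vanishes when $y=p$. So $dP_2,\dots,dP_d$ are independent on $E'$ at $v$ exactly when the line $\langle p,v\rangle$ is regular. By Proposition~\ref{prop:regular}, applied to $\cF_1$, they are dependent only on a locus of dimension less than $c$.

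We apply Proposition~\ref{prop:ci} to $\cF'$ with $\nu=c$, the role of $c$ being played by $c'=z_0-z_1-e\geq0$. Its hypothesis $z_1'>c'+c+1$ says that $z_1+z_2>N+2$. This holds, because $z_1+z_2\geq3N+1-z_0=N+2+c$. We conclude that
\[
z_1-z_2\geq1+2+\dots+e.
\]
This is impossible, since $z_1\leq z_0-e=e+1-c\leq e$ and $z_2\geq3$.
\end{proof}

\section{Sections of higher dimension}

In this section $P$ is any nonsingular form of degree $e+1\geq3$ on a space $E$ of dimension $2N$, and $\cF$ is a family of $k$-planes on $P$. Theorem~\ref{thm:window} will follow from a bound on $\dim\cF$.

\begin{theorem}\label{thm:fano}
Let $j\geq1$ satisfy $N\leq\binom{e+j}{j}$. Suppose that $k>12j$, or that $k>2j$ and $e$ is sufficiently large in terms of $j$. Then $\alpha_0+\dots+\alpha_k\leq0$, that is, $\dim\cF\leq(k+1)N$.
\end{theorem}

The bound is attained whenever $P$ vanishes on a subspace of dimension $N$. Corollary~\ref{cor:freeze} already gives $\alpha_i\leq0$ for $i\geq j$. We must show that these terms are negative enough to cancel the first $j$. For general $\iota\in\cF_i$, let $h_i(l)$ be the dimension of the space of forms in $U_P(\iota)$ that are divisible by $w_i^l$.

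\begin{proposition}\label{prop:key}
Let $1\leq i\leq k$. Let $0<a<e$ and $0<\epsilon<1$ be real numbers with $1+1/a\leq(e/a)^\epsilon$. Assume one of the following:
\begin{enumerate}
\item $h_i(\lfloor a\rfloor+1)=0$, and $\kappa=0$;
\item $h_i(e)=0$ and $a\geq e-2$, and $\kappa=h_i(e-1)$.
\end{enumerate}
Then $(1-\epsilon)(\alpha_\kappa-\alpha_{i-1})\leq-2\alpha_i$.
\end{proposition}

In case (2) we have $\kappa\leq i$, so $\alpha_\kappa$ is defined. The numerical hypothesis holds for
\begin{equation}\label{eq:eps}
\epsilon=\tfrac79,\qquad a=\max\{\tfrac13,\,e-2\}.
\end{equation}
For $e=2$ this is the inequality $4^9\leq6^7$. For $e\geq3$ it follows from $(1+t)^3\leq(1+2t)^2$ with $t=1/a\leq1$.

\begin{proof}
Over a dense smooth open subset of $\cF_{i-1}$, the spaces $L(\iota')$ form a vector bundle. Its total space $\mathbb L\subset E^{i+1}$ contains a dense open subset of $\cF_i$, by \eqref{eq:inL}. Fix a general $\iota'=(v_0,\dots,v_{i-1})$, put $L=L(\iota')$, and let $C\subset L$ be a component of the fiber of $\cF_i$ over $\iota'$. For general $v\in C$ and $\iota=(\iota',v)$, the map $T_\iota\cF_i\to T_{\iota'}\cF_{i-1}$ is onto, so
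\begin{equation}\label{eq:TL}
T_\iota\mathbb L=T_\iota\cF_i+(0\oplus L).
\end{equation}

\smallskip
\textbf{Step 1: a polynomial with a large critical locus on $\mathbb L$.}
Consider the restrictions to $L$ of the covectors $f_m$ of \eqref{eq:fm}. Select a basis $\{f_m|_L\}_{m\in\cM}$ of their span greedily, in order of increasing exponent of $w_i$ in $m$. The $f_m$ vanish on $T_vC$, so $|\cM|\leq z_{i-1}-z_i$. The number of $m\in\cM$ divisible by $w_i^l$ is the dimension of the space of forms $(\partial_yP)\circ\iota$, $y\in L$, that are divisible by $w_i^l$. It is therefore at most $h_i(l)$. In particular $w_i^e\notin\cM$.

Write $f(v)|_L=\sum_{m\in\cM}\lambda_m(v)f_m|_L$, with rational functions $\lambda_m$ on $C$. Let $\Gamma$ be the closure of a component of a general fiber of $(\lambda_m)$. Then
\[
\dim\Gamma\geq2z_i-z_{i-1}.
\]
From now on $\lambda_m$ denotes the constant value on $\Gamma$. Expand $P(\sum w_lv_l)=\sum_\mu P_\mu\,\mu$ over the monomials $\mu$ of degree $d$, and consider the polynomial
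\[
G=P(v_i)-\sum_{m\in\cM}\lambda_mP_{w_im}
\]
on $E^{i+1}$. It vanishes on $\cF_i$. The gradient of $P_{w_im}$ with respect to $v_i$ is $f_m$, so $dG$ vanishes on $0\oplus L$ along $\Gamma$. By \eqref{eq:TL}, $dG$ vanishes on $T_\iota\mathbb L$ for general $v\in\Gamma$, hence for all $v\in\Gamma$.

\smallskip
\textbf{Step 2: a change of coordinates.}
In case (1), put $I=\emptyset$. In case (2), let $I$ be the set of $l<i$ with $w_lw_i^{e-1}\in\cM$, and write $\lambda_l$ for the corresponding constants. In both cases $|I|\leq\kappa$. Replace the coordinate $v_i$ by
\[
x=v_i-\sum_{l\in I}\lambda_lv_l.
\]
Since $P_{w_lw_i^e}=\langle f(v_i),v_l\rangle$, Taylor's formula shows in case (2) that $G-P(x)$ has degree at most $e-1$ in $x$. In both cases, then, $G-P(x)$ has degree at most $\lfloor a\rfloor+1$ in $x$.

The vectors $v_0,\dots,v_{i-1}$ lie in $L(\iota')$, so $\mathbb L$ is still defined by $x\in L(\iota')$. A local trivialization of this bundle gives linear maps $A_\xi:L\to E$ such that, in the new coordinates,
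\[
T_{(\iota',x)}\mathbb L=\{(\xi,A_\xi x+y):\xi\in T_{\iota'}\cF_{i-1},\ y\in L\}.
\]
The vanishing of $dG$ now gives identities on $\Gamma$ of the form
\[
\langle f(x),y\rangle=q_y(x),\qquad\langle f(x),A_\xi x\rangle=q_\xi(x),
\]
with $\deg q_y\leq\lfloor a\rfloor$ and $\deg q_\xi\leq\lfloor a\rfloor+1$.

\smallskip
\textbf{Step 3: the estimate.}
Let $r$ be the dimension of the span of the vectors $y$ and $A_\xi x$ at a general point of $\Gamma$. This span contains $dx(T_\iota\cF_i)$. The projection $\cF_i\to\cF_{|I|}$ to the factors indexed by $I\cup\{i\}$ is a submersion at $\iota$. So the tangent vectors to $\cF_i$ whose components in $I$ vanish have last components filling a space of dimension $z_{|I|}$. On these vectors $dx=dv_i$. Hence $r\geq z_{|I|}\geq z_\kappa$.

Put $s=\dim\Gamma+r-2N$ and $b=r-z_{i-1}\geq0$. If $s>0$, Lemma~\ref{lem:bezout} gives
\[
e^s\leq\sum_{l=0}^s\binom bl a^{s-l}\leq a^s(1+1/a)^b\leq a^s(e/a)^{\epsilon b}.
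\]
So $s\leq\epsilon b$, which is also clear if $s\leq0$. Since $s\geq b+2\alpha_i$, we get $(1-\epsilon)b\leq-2\alpha_i$. Finally $b\geq\alpha_\kappa-\alpha_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
Use the reverse lexicographic order with $w_0>\dots>w_k$. Let $\cB$ be the set of leading monomials of $U_P(\iota)$ for general $\iota\in\cF$. Since $\cF$ is stable under $GL_{k+1}$, these are the monomials of degree $e$ in a generic initial ideal. So $\cB$ is closed under replacing a factor $w_l$ by $w_{l'}$ with $l'<l$ \cite[Theorems 15.20 and 15.23]{Ei}. Let $\cB_i$ consist of the members of $\cB$ that involve only $w_0,\dots,w_i$. By the choice of order, $u_i=|\cB_i|$, and $h_i(l)$ is the number of members of $\cB_i$ divisible by $w_i^l$.

\smallskip
\textbf{Case 1: $k>12j$.} Put $i=2j+2$, $\beta=-\alpha_i$, $\beta'=-\alpha_j$ and $\kappa=h_i(e-1)$. Corollary~\ref{cor:freeze}(2) gives
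\[
0\leq\beta'\leq\beta,\qquad u_i-u_j\leq\beta+\beta'.
\]
The set $\cB$ contains $w_lw_i^{e-1}$ for all $l<\kappa$. Hence $\cB_i\setminus\cB_j$ contains $w_l\mu$ for every $l<\min(\kappa,j+1)$ and every monomial $\mu$ of degree $e-1$ in $w_{j+1},\dots,w_i$. The number of such $\mu$ is
\[
\binom{e+j}{e-1}=\frac e{j+1}\binom{e+j}{j}\geq\frac{2N}{j+1}.
\]
If $\kappa>j$, these monomials together with $w_0^e$ would give $u_i>2N$, which is impossible. So $\kappa\leq j$. It follows that $h_i(e)=0$ and that
\[
\kappa N\leq\tfrac{j+1}2(\beta+\beta')\leq j(\beta+\beta').
\]
Proposition~\ref{prop:key}(2) with \eqref{eq:eps} gives $\alpha_\kappa\leq9\beta+\alpha_{i-1}\leq9\beta-\beta'$, and the last number is nonnegative. Therefore
\[
\sum_{l<j}\alpha_l\leq\kappa N+j(9\beta-\beta')\leq10j\beta,
\qquad
\sum_{l\geq j}\alpha_l\leq-(k-2j-1)\beta\leq-10j\beta.
\]

\smallskip
\textbf{Case 2: $k>2j$ and $e$ is large.} We may assume $\alpha_0>0$. Put $a=e/2$ and $a'=\lfloor a\rfloor+1$. Suppose $h_i(a')\neq0$ for some $i>j$. Then $\cB$ contains $w_0^{e-a'}\mu$ for every monomial $\mu$ of degree $a'$ in $w_0,\dots,w_{j+1}$. So
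\[
\binom{a'+j+1}{j+1}\leq2N\leq2\binom{e+j}{j},
\]
which is false for large $e$. Thus Proposition~\ref{prop:key}(1) applies for all $i>j$, with $\epsilon=\log_2(1+2/e)$.

Put $q=(1-\epsilon)/2$. Then $-\alpha_i\geq q(\alpha_0-\alpha_{i-1})$ for $i>j$. Since $\alpha_j\leq0$, induction gives $-\alpha_{j+l}\geq(q+\dots+q^l)\alpha_0$. As $e\to\infty$ we have $q\to\frac12$, and
\[
\sum_{l=1}^{j+1}(q+\dots+q^l)\longrightarrow j+2^{-j-1}.
\]
So for large $e$ we get $\sum_{l\geq j}\alpha_l\leq-j\alpha_0$, while $\sum_{l<j}\alpha_l\leq j\alpha_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
If $k<j$, then $N>\binom{e+k}{k}$. By Corollary~\ref{cor:freeze}(1), the differential \eqref{eq:diff} is onto at a general point. It has a kernel, because $(k+1)N>\sum_{i\leq k}\binom{e+i}{i}=\binom{d+k}{k}$. This proves (1). Parts (2) and (3) follow from Lemma~\ref{lem:double} and Theorem~\ref{thm:fano}.
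\end{proof}

\section{Hyperplane sections}

It remains to prove Theorem~\ref{thm:alld} for $k=n-1$. For cubics we use the following case of the Eisenbud--Green--Harris conjecture.

\begin{theorem}[{\cite[Theorem 3.17]{GH}}]\label{thm:GH}
Let $I$ be an ideal in a polynomial ring in $n\geq5$ variables, generated by $n+2$ linearly independent quadrics, $n$ of which form a regular sequence. Then $\dim I_3\geq n^2+2n-5$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:alld}]
By Theorem~\ref{thm:lines}, we may assume $k=n-1\geq2$. For a cubic surface, the target of $\phi_2$ is a curve and $\phi_2$ is nonconstant \cite{Be90}. For a cubic threefold, $\phi_3$ is generically finite by \cite[Corollary 1]{Be25}, which rests on \cite{AR}. In all other cases we show that $\delta_k=0$. Suppose not, and let $\iota=(\iota_1,\iota_2)$ be a general point of the family $\cF$ of Lemma~\ref{lem:double}.

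\smallskip
\textbf{Case 1: $d\geq4$.} Let $W\subset E$ be the image of $\iota$, which has dimension $N-1$. Regard the elements of $T_\iota\cF$ as linear maps $A:W\to E$. For $x,y\in W$ we have
\[
\langle f(x),y\rangle=\langle f(x),Ax\rangle=0.
\]
By \eqref{eq:tangent}, the vectors $y$ and $Ax$ span a space of dimension $z_0$ for general $x$. Apply Lemma~\ref{lem:bezout} with $\Gamma=W$, $a=0$, $b=\alpha_0+1$ and $s=\alpha_0-1$. If $s>0$ it gives $e^s\leq\binom{s+2}{2}$. Since $e\geq3$, this forces $s\leq1$, so $\alpha_0\leq2$. Corollary~\ref{cor:lines} then gives $\alpha_1\leq\alpha_0-e\leq-1$. Hence $\delta_k\leq2-k\leq0$, a contradiction.

\smallskip
\textbf{Case 2: $d=3$ and $n\geq5$.} By Corollary~\ref{cor:freeze}(1), $U_F(\iota_1)$ and $U_F(\iota_2)$ are $(n+1)$-dimensional spaces of quadrics in $n$ variables. They have no base points, so each contains a regular sequence of length $n$. By \eqref{eq:diff} and Lemma~\ref{lem:double}, they generate the same space of cubics. Its dimension is
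\[
n(n+1)-\delta_k<n^2+2n-5.
\]
If some $g\in U_F(\iota_2)$ lay outside $U_F(\iota_1)$, the ideal $(U_F(\iota_1),g)$ would contradict Theorem~\ref{thm:GH}. So the two spaces are equal. Hence $u_k=N$, and $\alpha_k=0$ by Lemma~\ref{lem:double}.

Since $N\leq\binom n2=\binom{e+k-1}{k-1}$ and $\alpha_{k-1}\geq\alpha_k$, Corollary~\ref{cor:freeze}(2) gives $\alpha_{k-1}=0$ and $u_{k-1}=N$. Thus $h_k(1)=u_k-u_{k-1}=0$. Proposition~\ref{prop:key}(1), with $i=k$ and \eqref{eq:eps}, now gives $\alpha_0\leq0$. Hence $\delta_k\leq0$, a contradiction.
\end{proof}

\appendix
\section{A B\'ezout estimate}

The following lemma limits the number of relations of low degree that the gradient $f:E\to E^*$ of a nonsingular form of degree $e+1$ can satisfy along a subvariety. We use the convention $0^0=1$.

\begin{lemma}\label{lem:bezout}
Let $\Gamma\subset E$ be an irreducible closed subvariety, and let $a\geq0$ be an integer. Suppose that on $\Gamma$ we have
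\[
\langle f(x),y_l\rangle=q_l(x)\quad(1\leq l\leq r-b),\qquad
\langle f(x),A_lx\rangle=q_l'(x)\quad(1\leq l\leq b),
\]
where $y_l\in E$, the $A_l$ are linear maps, and $q_l,q_l'$ are polynomials of degrees at most $a$ and $a+1$ respectively. Suppose that the $r$ vectors $y_l,A_lx$ are independent for general $x\in\Gamma$. If $s=\dim\Gamma+r-\dim E>0$, then
\[
e^s\leq\sum_{l=0}^s\binom bl a^{s-l}.
\]
\end{lemma}

\begin{proof}
Put $M=\dim E$. At a general point $x_0\in\Gamma$, complete the $r$ vectors to a basis with $M-r$ further vectors $y$. Impose the equations $\langle f(x),y\rangle=\langle f(x_0),y\rangle$. They hold on some irreducible subvariety of $\Gamma$ of dimension $s$ through $x_0$. Replacing $\Gamma$ by this subvariety, we may assume $r=M$ and $\dim\Gamma=s$.

Let $\overline\Gamma$ be the projective closure of $\Gamma$, and let $\pi:E^*\to\CC^s$ be a general linear map. Then $\pi\circ f$ has no zeros on the $(s-1)$-dimensional part of $\overline\Gamma$ at infinity. So $\pi\circ f:\Gamma\to\CC^s$ is finite of degree $e^s\deg\overline\Gamma$. For general $t\in\CC^s$, the vectors $y_l,A_lx$ form a basis at every point $x$ over $t$. Each of these $e^s\deg\overline\Gamma$ points therefore gives an isolated solution $(x,\eta)=(x,f(x))$ in $\Gamma\times E^*$ of the system
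\[
\langle\eta,y_l\rangle=q_l(x),\qquad\langle\eta,A_lx\rangle=q_l'(x),\qquad\pi(\eta)=t.
\]

Compactify $\Gamma\times E^*$ by the bundle $\operatorname{Proj}\Sym(\OO(a)\oplus\OO^M)$ over $\overline\Gamma$. Let $\zeta$ be its tautological class and $H$ the hyperplane class of the base. Both are globally generated, and $\zeta^{M+s-l}H^l=a^{s-l}\deg\overline\Gamma$ for $0\leq l\leq s$. The system consists of $M-b+s$ sections of $\zeta$ and $b$ sections of $\zeta+H$. For globally generated bundles, every part of the zero scheme contributes nonnegatively to the intersection number \cite[Theorem 12.2]{Fu}. Hence
\[
e^s\deg\overline\Gamma\leq\zeta^{M-b+s}(\zeta+H)^b=\deg\overline\Gamma\,\sum_{l=0}^s\binom bl a^{s-l}.\qedhere
\]
\end{proof}

\end{document}
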